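\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{primetheorem}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\bn}{bn}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\M{\mathcal M}
\newcommand\oM{\overline{\mathcal M}}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\bbP{\mathbb P}
\newcommand\bbE{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{Brill--Noether classes on the moduli space of curves are nef}
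\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every Brill--Noether class on $\M_g$, in every genus and codimension, becomes a nef cycle class on $\oM_g$ after multiplication by $\lambda_g\lambda_{g-1}$. The same holds for products of Brill--Noether classes. On a complete family of smooth curves the Brill--Noether classes are themselves nef, and in both settings they satisfy the Hodge index theorem. For a single curve, positivity comes from the ampleness of Picard bundles, which fails in families. We instead identify a Brill--Noether number with the Hodge--Riemann norm of an explicit primitive class on a power of the symmetric product of the curve.
\end{abstract}

\section{Introduction}

Let $\M_g$ be the moduli space of smooth complex curves of genus $g\geq 2$, and let $\oM_g$ be its Deligne--Mumford compactification. Although $\M_g$ has dimension $3g-3$, it often behaves like a projective variety of dimension $g-2$. This paper asks which cycles on $\M_g$ are positive from that point of view. All cohomology has real coefficients.

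\p{The number $g-2$}
Looijenga conjectured that $g-1$ affine open sets suffice to cover $\M_g$. Fullarton--Putman \cite{FP} showed that fewer cannot suffice, by finding cohomology in the top degree of the level covers. Brendle--Broaddus--Putman \cite{BBP} extended their work to pointed curves. In the other direction, Diaz \cite{Diaz} proved that complete subvarieties of $\M_g$ have dimension at most $g-2$, and Looijenga \cite{Lo} proved that tautological classes vanish above degree $g-2$.

Complete subvarieties of dimension $g-2$ are not known to exist in general, but there is a numerical substitute for them. Let $\lambda_i$ be the Chern classes of the Hodge bundle $\bbE$. Faber \cite{Fa} observed that $\lambda_g\lambda_{g-1}$, a cycle class of dimension $g-2$, vanishes on the boundary of $\oM_g$; see also \cite{FG}. If $z$ is a cycle class on $\M_g$, then $\lambda_g\lambda_{g-1}z$ is therefore a well-defined class on $\oM_g$. Recall that a class of codimension $k$ is {\em nef} if its degree on every $k$-dimensional subvariety is nonnegative.

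\p{Brill--Noether classes}
Fix $r,d\geq 1$ and set
\[e=g-d+r\qquad\text{and}\qquad \rho=g-(r+1)e.\]
We always assume that $e\geq1$. Let $\pi\colon C\to B$ be a family of smooth genus $g$ curves with a section. Let $P=\Pic^d(C/B)$, let $\cL$ be a Poincar\'e bundle, and put $c_i=c_i(-R\pi_*\cL)$. The Porteous class of the locus of line bundles with at least $r+1$ sections is
\begin{equation}\label{eqn:porteous}
w^r_d=\det(c_{e+i-j})_{0\leq i,j\leq r}\in \HH^{2(r+1)e}(P).
\end{equation}
It does not depend on $\cL$ and commutes with base change. For $\rho\leq0$, its pushforward to $B$ thus comes from an algebraic class
\[\bn^r_d\in\HH^{-2\rho}(\M_g),\]
the {\em Brill--Noether class}. This is the virtual class of the locus of curves carrying a $g^r_d$. When $r=1$, $d\geq2$ and $\rho<0$, it is a positive multiple of the class of the $d$-gonal locus. See \cite[Chapter XXI]{ACG}.

\p{Main theorem}
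Our main result holds with no restriction on the genus or the codimension.

\begin{maintheorem}\label{thm:A}
If $\rho\leq0$, then $\lambda_g\lambda_{g-1}\bn^r_d$ is nef on $\oM_g$. More generally, the product of $\lambda_g\lambda_{g-1}$ with any collection of Brill--Noether classes is nef.
\end{maintheorem}

For example, every subvariety $T\subset\M_g$ of codimension $2d-4$ has nonnegative intersection with the $d$-gonal locus in Faber's pairing. There is no hypothesis on the position of $T$, which may contain that locus or lie inside it. Each Brill--Noether locus with $-\rho\leq g-2$ thus imposes a linear inequality on the effective cycles of codimension $g-2+\rho$.

\p{Complete families}
When the family is complete, the factor $\lambda_g\lambda_{g-1}$ is not needed.

\begin{maintheorem}\label{thm:B}
Let $\pi\colon C\to B$ be a family of smooth genus $g$ curves over an irreducible projective variety.
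\begin{enumerate}
\item[(a)] If $\dim B=-\rho$, then $\int_B\bn^r_d\geq0$.
\item[(b)] If $\dim B=(r+1)e$ and $L$ is any line bundle of relative degree $d$ on $C$, then $\int_B\det\big(c_{e+i-j}(-R\pi_*L)\big)_{0\leq i,j\leq r}\geq0$.
\end{enumerate}
\end{maintheorem}

\p{Hodge index theorem}
Sums of nef classes usually fail the Hodge index theorem. The Brill--Noether classes satisfy it, as products of nef divisors do.

\begin{maintheorem}\label{thm:C}
Let $X$ be a smooth connected projective variety carrying a family of stable genus $g$ curves with smooth general fiber, and assume that $\rho\leq0$. Let $z=\lambda_g\lambda_{g-1}\bn^r_d$; if every fiber is smooth, we also allow $z=\bn^r_d$. If $z$ has codimension $\dim X-2$, then the form $(\beta,\beta')\mapsto\int_Xz\beta\beta'$ on real divisor classes has at most one positive eigenvalue.
\end{maintheorem}

\p{Earlier work}
On a single curve, Kempf and Kleiman--Laksov computed \eqref{eqn:porteous}; see \cite[Chapter VII]{ACGH}. Fulton--Lazarsfeld \cite{FL} explained its positivity by the ampleness of the bundles that define it. That ampleness is lost in families. Already the zero section of the relative Jacobian has normal bundle $\bbE^{\vee}$.

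The closest result we know for families is Krichever's proof \cite{Kr} of Arbarello's conjecture. It says that a complete subvariety of dimension $g-d$ contains a curve with a totally ramified pencil of degree at most $d$. The $d$-gonal locus has the smaller codimension $g-2d+2$. Inequalities for tautological numbers built from nef bundles, such as the $\lambda$ and $\psi$ classes, follow from work of Ross--Toma \cite{RT}; see for instance \cite{LX}. The determinant \eqref{eqn:porteous} is not presented in that form.

\p{What we do not prove}
These results fall short of Looijenga's conjecture, and they give no new bound on the number of affine sets needed to cover $\M_g$. They also fall short of strict positivity. A strict inequality in Theorem \ref{thm:B}(a), for families of maximal variation, would show that every complete subvariety of dimension $-\rho$ contains a curve with a $g^r_d$. We have not been able to exclude equality.

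\p{The proof}
The fiber product over $P$ of $r+1$ copies of $\Sym^d(C/B)$ has fiber $(\bbP^r)^{r+1}$ over a complete $g^r_d$. It also has excess components, so we work with its virtual class. That class is a product of nef divisors, since the zero section of the Jacobian is a power of the theta class. So is $\lambda_g\lambda_{g-1}$, after passing to a projective bundle. The Hodge--Riemann relations therefore apply. The Vandermonde determinant in the $r+1$ hyperplane classes turns out to be primitive, and its norm is the Brill--Noether number.

Several ingredients are borrowed. The use of the theta class on families of curves goes back to Hain \cite{Hain} and, in analytic form, to Grushevsky--Krichever \cite{GK}. Integrating against the square of a Vandermonde determinant is the abelianization device of Ellingsrud--Str{\o}mme and Martin \cite{Ma}. The passage from ample to nef classes is the descent lemma of Cattani--Kaplan--Schmid \cite{CKS,Ca}. Larson--Stapledon \cite{LS} and Li--Zheng \cite{LZ} apply that lemma to characteristic classes of general nef bundles.

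\p{Outline}
In \S\ref{sec:red} we reduce the theorems to a single statement, Theorem A$'$. In \S\ref{sec:hr} we establish the Hodge--Riemann relations that we need. We prove Theorem A$'$ in \S\ref{sec:proof}, and treat products of Brill--Noether classes in \S\ref{sec:prod}.

\section{Initial reductions: test families and the theta class}\label{sec:red}

\subsection{Ample classes on open varieties}

Let $U$ be a smooth connected quasi-projective variety. By a compactification of $U$ we mean a smooth projective one. A cohomology class on $U$ is {\em pure} if it extends to a compactification. It then extends to all of them, and the pure classes form an algebra with a Hodge structure that does not depend on the compactification \cite[3.2.17]{De2}.

Let $N(U)\subset\HH^2(U)$ be the span of the divisor classes. Call $h\in N(U)$ {\em ample} if it extends to an ample $\R$-divisor class on some compactification. Call it {\em nef} if it is a limit of ample classes. For projective $U$ these are the usual notions.

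If we blow up a smooth center outside $U$, then $h$ still has an ample extension, obtained by subtracting a small multiple of the exceptional divisor. By resolution of singularities, we can therefore arrange that any given morphism from $U$ to a projective variety extends to the chosen compactification. Two facts follow.
\begin{itemize}
\item The ample classes form an open convex cone in $N(U)$, which contains the classes of ample line bundles.
\item If $f\colon U\to U'$ is a morphism and $h,h'$ are ample on $U,U'$, then $f^*h'+th$ is ample for all $t>0$. Hence pullbacks of nef classes are nef.
\end{itemize}

\subsection{The theta class}

Let $C\to B$ be a family of smooth curves over a smooth connected quasi-projective variety, and let $J=\Pic^0(C/B)$. Let $\theta\in N(J)$ be one half of the pullback of the Poincar\'e class on $J\times_BJ^{\vee}$ along the graph of the principal polarization. Then $2\theta$ is the class of a relatively ample line bundle, $\theta$ restricts to the theta class on each fiber, and $[n]^*\theta=n^2\theta$. The next lemma is well known \cite{DM,Hain}, and we include the short proof.

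\begin{lemma}\label{lem:theta}
The class $\theta$ is nef, and the zero section of $J$ has class $\theta^g/g!$.
\end{lemma}

\begin{proof}
For a suitable class $A$ pulled back from $B$, the class $2\theta+A$ comes from an ample line bundle. Since $[n]$ is finite, $[n]^*(2\theta+A)=2n^2\theta+A$ is ample too. Dividing by $2n^2$ and letting $n$ grow shows that $\theta$ is nef.

The operator $[2]^*$ acts by $2^b$ on row $b$ of the Leray spectral sequence of $J\to B$. Its $2^{2g}$-eigenspace in $\HH^{2g}(J)$ therefore injects into the cohomology of a fiber. This eigenspace contains $\theta^g$. It also contains the class of the zero section, since $[2]_*$ fixes that class and $[2]_*[2]^*=2^{2g}$. On a fiber, $\theta^g/g!$ is the class of a point.
\end{proof}

\subsection{Test families}

A {\em test family} is a family $C\to B$ of smooth genus $g$ curves with a section, over a smooth connected variety, together with a class $\epsilon\in\HH^{2\ell}_c(B)$. It must be of one of two types.
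\begin{enumerate}
\item[(I)] The variety $B$ is projective, $\ell=0$, and $\epsilon=1$.
\item[(II)] The variety $B$ is the locus of smooth fibers in a family of stable curves over a compactification $\overline B$. Here $\ell=2g-1$, and $\epsilon$ maps to $\lambda_g\lambda_{g-1}\in\HH^{2\ell}(\overline B)$.
\end{enumerate}
In type (II) such an $\epsilon$ always exists. Indeed, $\lambda_g\lambda_{g-1}$ vanishes on a resolution of each component of $\overline B\setminus B$ by \cite{Fa}. It therefore vanishes on $\overline B\setminus B$ by \cite[8.2.7]{De3}.

If $U$ is smooth, connected and projective over $B$, and $z\in\HH^*(U)$, put
\[\langle z\rangle_U=\int_Uz\,\epsilon.\]
This functional is compatible with pushforward over $B$ and is invariant under automorphisms of $U$ over $B$. In type (II), suppose that $z$ extends to a class $\bar z$ on a compactification $\overline U$ that maps to $\overline B$. Then $\langle z\rangle_U=\int_{\overline U}\bar z\lambda_g\lambda_{g-1}$.

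\begin{primetheorem}
Consider a test family, and set $P=\Pic^d(C/B)$ and $m=\dim P-\ell-(r+1)e$. Let $\alpha_1,\alpha_2,\ldots\in N(P)$ be nef.
\begin{enumerate}
\item[(i)] If $m\geq0$, then $\langle w^r_d\,\alpha_1\cdots\alpha_m\rangle_P\geq0$.
\item[(ii)] If $m\geq2$, then the form $(\beta,\beta')\mapsto\langle w^r_d\,\alpha_1\cdots\alpha_{m-2}\,\beta\beta'\rangle_P$ on $N(P)$ has at most one positive eigenvalue.
\end{enumerate}
\end{primetheorem}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C} and the first part of Theorem \ref{thm:A}, assuming Theorem A$'$]
Let $T\subset\oM_g$ be irreducible of dimension $2g-1-\rho$. If $T$ lies in the boundary, then $\lambda_g\lambda_{g-1}$ vanishes on it. Otherwise, choose a smooth connected projective variety $\overline B$ with a map to the stack $\oM_{g,1}$ such that $\overline B\to T$ is surjective and generically finite. This gives a test family of type (II) with $m=0$. The number $\langle w^r_d\rangle_P$ is a positive multiple of $\int_T\lambda_g\lambda_{g-1}\bn^r_d$, so (i) proves the first part of Theorem \ref{thm:A}.

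For Theorems \ref{thm:B} and \ref{thm:C}, we may similarly pass to a smooth generically finite cover on which the family has a section. Theorem \ref{thm:B}(a) is then (i) in type (I) with $m=0$. Theorem \ref{thm:C} is (ii) with $m=2$, applied to classes pulled back from the base.

In Theorem \ref{thm:B}(b), the bundle $L$ defines a section $\sigma$ of $P$, and the integral is $\int_Pw^r_d\,[\sigma]$. Translation identifies $(P,\sigma)$ with $J$ and its zero section. By Lemma \ref{lem:theta}, the class $[\sigma]$ is a positive multiple of the $g^{\text{th}}$ power of a nef class. Now apply (i) with $m=g$.
\end{proof}

\section{The Hodge--Riemann relations for a test family}\label{sec:hr}

\subsection{Descent}

Let $M=\bigoplus_{j=0}^{2n}M^j$ be a finite-dimensional graded real vector space. Suppose that $M^j$ has a Hodge structure of weight $j$, and that $M$ has a perfect pairing of Hodge structures between $M^j$ and $M^{2n-j}$, graded symmetric as for an $n$-fold. We consider commuting self-adjoint real operators of type $(1,1)$ on $M$. Such an operator {\em polarizes} $M$ if it satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. We call $n$ the {\em weight} of $M$.

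\begin{theorem}[{Descent lemma, \cite[Lemma 1.16]{CKS}, \cite[Theorem 3.2]{Ca}}]
Suppose that $h$ polarizes $M$ and that $T+th$ satisfies hard Lefschetz for all $t>0$. Then $h$ polarizes $M/\ker T$, which has weight $n-1$ for the pairing $(z,Tz')$.
\end{theorem}

Induction on $k$ gives the form that we will use:
\begin{equation}\label{eqn:descent}
\parbox{0.82\textwidth}{\itshape Suppose that every operator in an open convex cone $K$ polarizes $M$. If $T_1,\ldots,T_k\in\overline K$ and $k<n$, then every operator in $K$ polarizes $M/\ker(T_1\cdots T_k)$, which has weight $n-k$.}
\end{equation}

\subsection{Application to test families}

\begin{proposition}\label{prop:hr}
Fix a test family, and let $U$ be smooth, connected and projective over $B$. Let $\Omega$ be a product of $k$ nef classes on $U$, where $\dim U-\ell-k=2p\geq2$. Let $h$ be ample on $U$, and let $z$ be a pure real class of type $(p,p)$. If $\langle zz'h\Omega\rangle_U=0$ for all $z'\in\HH^{2p-2}(U)$, then
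\[(-1)^p\langle z^2\Omega\rangle_U\geq0.\]
\end{proposition}

\begin{proof}
Let $M$ be the algebra of pure classes on $U$, modulo the radical of the pairing $\langle zz'\rangle_U$. We claim that every ample class polarizes $M$, with weight $\dim U-\ell$. Granting this, \eqref{eqn:descent} shows that $h$ polarizes $M/\Ann\Omega$, with weight $2p$. The hypothesis says that $z$ is primitive there, and the conclusion is the Hodge--Riemann relation for $z$.

In type (I) the claim is classical, so assume that we are in type (II). Given an ample class on $U$, choose a compactification $\overline U$ that maps to $\overline B$ and on which this class has an ample extension $\bar h$. Then
\[M=\HH^*(\overline U)/\Ann(\lambda_g\lambda_{g-1}).\]
Let $\varpi\colon X\to\overline U$ be the fiber product of two copies of the bundle of rank one quotients of $\bbE$. Let $\xi_1,\xi_2$ be its tautological classes. They are nef because $\bbE$ is nef \cite{Ka}, and $\bar h+\xi_1+\xi_2$ is ample on $X$.

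Mumford's relation $c(\bbE)c(\bbE^{\vee})=1$ from \cite{Mu} identifies the Segre classes of $\bbE^{\vee}$ with the $\lambda_i$. It also gives $\lambda_g^2=0$. Setting $\Xi=\xi_1^{2g-1}\xi_2^{2g-2}$, for $a,b\geq0$ we get
\[\varpi_*(\Xi\,\xi_1^a\xi_2^b)=\lambda_{g+a}\lambda_{g-1+b}=
\begin{cases}\lambda_g\lambda_{g-1}&\text{if $a=b=0$},\\0&\text{otherwise}.\end{cases}\]
The ring $\HH^*(X)$ is generated over $\HH^*(\overline U)$ by $\xi_1$ and $\xi_2$. It follows that $\HH^*(X)/\Ann\Xi$ is isomorphic to $M$, compatibly with the pairings, and that $\xi_1$ and $\xi_2$ act on it by zero. By \eqref{eqn:descent} it is polarized by $\bar h+\xi_1+\xi_2$, and hence by $\bar h$. Its weight is
\[(\dim U+2g-2)-(4g-3)=\dim U-\ell.\qedhere\]
\end{proof}

\section{The proof: via the Vandermonde class}\label{sec:proof}

Fix a test family, and write $w=w^r_d$.

\subsection{Powers of the symmetric product}

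Let $S=\Sym^d(C/B)$, which is smooth and projective over $B$, and let $s\colon S\to P$ be the Abel--Jacobi map. Let $D$ be a large multiple of the section of $C\to B$. On $P$, define vector bundles
\[E=\pi_*\cL(D)\qquad\text{and}\qquad F=\pi_*(\cL(D)|_D).\]
The complex $E\to F$ represents $R\pi_*\cL$. In the bundle $\bbP(E)$ of lines in $E$, the variety $S$ is the zero scheme of the map $\cO(-1)\to F$, and its codimension is the rank of $F$. Let $x\in N(S)$ be the restriction of $c_1(\cO(1))$. Pushing forward $x^ac_{\mathrm{top}}(F\otimes\cO(1))$ from $\bbP(E)$ gives
\begin{equation}\label{eqn:push}
s_*(x^a)=c_{g-d+a}\qquad(a\geq0),
\end{equation}
where $c_i=0$ for $i<0$.

Let $Y$ and $Q$ be the $(r+1)$-fold fiber powers over $B$ of $S$ and $P$, with factors numbered from $0$ to $r$. Let $u\colon Y\to Q$ be the product of the Abel--Jacobi maps, and let $u_0\colon Y\to P$ be its $0^{\text{th}}$ component. The symmetric group $G=\mathfrak S_{r+1}$ acts on $Y$ and $Q$ over $B$. Let $\Delta\colon P\to Q$ be the small diagonal, and let $x_i$ be the pullback of $x$ from the $i^{\text{th}}$ factor. Set
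\[\Omega=u^*\Delta_*(1),\qquad V=\prod_{0\leq i<j\leq r}(x_j-x_i),\qquad N=\binom{r+1}{2}.\]
The class $V$ has type $(N,N)$, and $G$ acts on it by the sign character.

\begin{lemma}\label{lem:omega}
The class $\Omega$ is a product of $rg$ nef classes. Moreover, $\Omega\cdot u^*\gamma$ is $G$-invariant for every $\gamma\in\HH^*(Q)$.
\end{lemma}

\begin{proof}
The map $(L_0,\ldots,L_r)\mapsto(L_0,L_1L_0^{-1},\ldots,L_rL_0^{-1})$ identifies $Q$ with the fiber product of $P$ and $r$ copies of $J$. The diagonal becomes the locus where the last $r$ coordinates vanish, so the first assertion follows from Lemma \ref{lem:theta}. For the second, note that $\Delta_*(1)\cdot\gamma=\Delta_*\Delta^*\gamma$ and that $G$ fixes the diagonal pointwise.
\end{proof}

\begin{lemma}\label{lem:square}
We have $(u_0)_*(V^2\Omega)=(-1)^N(r+1)!\,w$.
\end{lemma}

\begin{proof}
Since $S$ and $P$ are smooth over $B$, we can compute $u_*$ one factor at a time. By \eqref{eqn:push} and the projection formula,
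\[(u_0)_*(x_0^{a_0}\cdots x_r^{a_r}\,\Omega)=\Delta^*u_*(x_0^{a_0}\cdots x_r^{a_r})=\prod_{i=0}^rc_{g-d+a_i}.\]
We have $V=\det(x_i^j)=(-1)^N\det(x_i^{r-j})$. Multiplying these two expansions and recalling that $e=g-d+r$, we find that
\[(u_0)_*(V^2\Omega)=(-1)^N\sum_{\sigma,\tau\in G}\sgn(\sigma)\sgn(\tau)\prod_{i=0}^rc_{e+\sigma(i)-\tau(i)}.\]
For each fixed $\sigma$, the sum over $\tau$ is the determinant \eqref{eqn:porteous}.
\end{proof}

\subsection{The Vandermonde class is primitive}

\begin{lemma}\label{lem:gen}
The ring $\HH^*(Y)$ is generated by $u^*\HH^*(Q)$ and $x_0,\ldots,x_r$.
\end{lemma}

\begin{proof}
Let $Z$ be the $(r+1)$-fold fiber power of $\bbP(E)$ over $B$. By the projective bundle formula, it suffices to show that the restriction $\HH^*(Z)\to\HH^*(Y)$ is surjective.

Macdonald \cite{Mac} proved that the cohomology of the symmetric product of a single curve is generated by classes from the Jacobian and by the class of the divisors containing a fixed point. On a fiber of $S\to B$, the latter class differs from $x$ by a class from the Jacobian. Hence restriction is surjective on each fiber over $B$.

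Both $Y$ and $Z$ are smooth and projective over $B$. By \cite[4.1.1 and 4.2.6]{De2}, their Leray spectral sequences degenerate, and the local systems in them are semisimple. The fiberwise surjection is thus a split surjection of local systems. It induces a surjection on $E_2=E_\infty$, and therefore on cohomology.
\end{proof}

\begin{lemma}\label{lem:prim}
Let $\eta\in\HH^*(Y)$ be a class of even degree such that $\eta\Omega$ is $G$-invariant, and let $z'\in\HH^j(Y)$.
\begin{enumerate}
\item[(a)] If $j<2N$, then $\langle Vz'\eta\Omega\rangle_Y=0$.
\item[(b)] If $j=2N$, then $\langle Vz'\eta\Omega\rangle_Y$ is a scalar multiple of $\langle V^2\eta\Omega\rangle_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen}, we may assume that $z'=f\cdot u^*\gamma$, where $f$ is a monomial in the $x_i$ of degree at most $j/2$. The class $\eta\Omega\cdot u^*\gamma$ is $G$-invariant. Indeed, for $\sigma\in G$, Lemma \ref{lem:omega} and the hypothesis on $\eta$ give
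\[\sigma^*(\eta\,\Omega\,u^*\gamma)=\sigma^*\eta\cdot\Omega\,u^*\gamma=\sigma^*(\eta\Omega)\cdot u^*\gamma=\eta\,\Omega\,u^*\gamma.\]
The functional $\langle\,\cdot\,\rangle_Y$ is $G$-invariant and $V$ is alternating. We may therefore replace $f$ by
\[\frac{1}{|G|}\sum_{\sigma\in G}\sgn(\sigma)\,\sigma^*f\]
without changing $\langle Vz'\eta\Omega\rangle_Y$. As a polynomial in the $x_i$, this expression is alternating, so it is divisible by $V$. It is zero if $\deg f<N$. The only other possibility is that $j=2N$ and $\deg f=N$. In that case it is a scalar multiple of $V$, and $\gamma$ is a scalar.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem A$'$]
Recall that $m=\dim P-\ell-(r+1)e$. Since $\dim Y=\dim B+(r+1)d$ and $\dim P=\dim B+g$, we have
\begin{equation}\label{eqn:dim}
\dim Y-\ell-rg=m+2N.
\end{equation}
By averaging, choose a $G$-invariant ample class $h$ on $Y$.

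For (i), put $\alpha=u_0^*(\alpha_1\cdots\alpha_m)$. By Lemma \ref{lem:omega}, the class $\alpha\Omega$ is $G$-invariant and is a product of $m+rg$ nef classes. Lemma \ref{lem:prim}(a), applied with $\eta=h\alpha$, gives
\[\langle Vz'h\alpha\Omega\rangle_Y=0\qquad\text{for all $z'\in\HH^{2N-2}(Y)$}.\]
By \eqref{eqn:dim}, Proposition \ref{prop:hr} applies to $z=V$ with $p=N$. Combining it with Lemma \ref{lem:square}, we obtain
\[(r+1)!\,\langle w\,\alpha_1\cdots\alpha_m\rangle_P=(-1)^N\langle V^2\alpha\Omega\rangle_Y\geq0.\]

For (ii), put $\alpha=u_0^*(\alpha_1\cdots\alpha_{m-2})$. Consider the linear functional
\[\phi(\beta)=\langle V^2\,(u_0^*\beta)\,h\alpha\Omega\rangle_Y\qquad(\beta\in N(P)).\]
Suppose that $\phi(\beta)=0$, and set $z=V\cdot u_0^*\beta$. Lemma \ref{lem:prim}(b), applied with $\eta=(u_0^*\beta)h\alpha$, shows that $\langle zz'h\alpha\Omega\rangle_Y=0$ for all $z'\in\HH^{2N}(Y)$. Proposition \ref{prop:hr} now applies with $p=N+1$, and gives
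\[(r+1)!\,\langle w\,\alpha_1\cdots\alpha_{m-2}\,\beta^2\rangle_P=(-1)^N\langle z^2\alpha\Omega\rangle_Y\leq0.\]
The form is thus negative semidefinite on $\ker\phi$, which has codimension at most one.
\end{proof}

\begin{remark}
For pencils the argument is the Hodge index theorem on a virtual surface. When $r=1$ and $m=0$, the class $\Omega\epsilon$ has dimension two, and Lemma \ref{lem:square} reads $\langle w\rangle_P=-\frac12\langle(x_1-x_0)^2\Omega\rangle_Y$. The class $x_1-x_0$ is orthogonal to every symmetric ample class, so its square is nonpositive.
\end{remark}

\section{Products of Brill--Noether classes}\label{sec:prod}

\begin{proof}[Proof of the second part of Theorem \ref{thm:A}]
Consider pairs $(r_1,d_1),\ldots,(r_t,d_t)$ with Brill--Noether numbers $\rho_i\leq0$. As in \S\ref{sec:red}, it suffices to show that
\[\Big\langle\prod_i\bn^{r_i}_{d_i}\Big\rangle_B\geq0\]
for each test family of type (II) with $\dim B=\ell-\sum_i\rho_i$.

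Let $Y_i,Q_i,G_i,\Omega_i,V_i,N_i$ be the objects that \S\ref{sec:proof} attaches to $(r_i,d_i)$. Let $Y$ and $Q$ be the fiber products over $B$ of the $Y_i$ and the $Q_i$. Put
\[G=\prod_iG_i,\qquad\Omega=\prod_i\Omega_i,\qquad V=\prod_iV_i,\qquad N=\sum_iN_i.\]
Then $\Omega$ is a product of $k=g\sum_ir_i$ nef classes, and $\dim Y-\ell-k=2N$.

The proofs of Lemmas \ref{lem:gen} and \ref{lem:prim}(a) apply to $Y$. For the first, take $Z$ to be the fiber product of all the projective bundles involved. For the second, note that a polynomial which is alternating in each block of variables is divisible by $V$. Thus $V$ satisfies the hypothesis of Proposition \ref{prop:hr} for any $G$-invariant ample class.

Each $Y_i$ is smooth over $B$, so the pushforward of $V^2\Omega$ to $B$ is the product of the pushforwards of the $V_i^2\Omega_i$. Lemma \ref{lem:square} now gives
\[|G|\,\Big\langle\prod_i\bn^{r_i}_{d_i}\Big\rangle_B=(-1)^N\langle V^2\Omega\rangle_Y\geq0.\qedhere\]
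\end{proof}

\end{document}
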